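\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=red]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\begin{center}
{\Large\bfseries Critical recurrence and the Assouad dimension of Julia sets\par}
\end{center}
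\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent\textbf{Abstract:} We prove that the Julia set of a rational map has Assouad dimension 2 whenever it contains a recurrent critical point which is not on the boundary of a rotation domain of bounded type. Nothing is assumed about the degree, the combinatorics or a priori bounds. Hence, in the absence of rotation domains, a Julia set other than the sphere is porous if and only if it contains no recurrent critical point. We also classify the porous Julia sets in the families $z^d+c$, answer a question of Rivera-Letelier on semi-hyperbolic polynomials, and give an application to orbital sets.

\tableofcontents

\section{Introduction}

\subsection{Orbital sets, Julia sets, and dimension}

For a rational map $T$ and a compact set $E$, Fraser and Xu \cite{FX} introduced the \emph{orbital set} $O_T(E)=\bigcup_{n\geq0}T^{-n}(E)$. They proved that its upper box dimension is the larger of the upper box dimensions of $E$ and of the Julia set $J$, provided that $E$ lies in a connected open set which meets $J$ and avoids the post critical set. This leaves a more basic question: when is $J$ itself thinner than the plane?

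For finitely generated Kleinian groups the answer is known. A limit set other than the sphere has Hausdorff dimension below 2 exactly when the group is geometrically finite \cite{BJ}, and Assouad dimension below 2 exactly when there is, in addition, no cusp of rank two \cite{F19}. In this paper we obtain a criterion of this kind for the Assouad dimension of Julia sets.

\begin{definition}
Let $X\subseteq\C$ be non-empty and bounded.\\
(a) The \emph{Assouad dimension} $\dimA X$ is the infimum of those $s$ for which there is $C$ such that, for all $x\in X$ and $0<r<R$, the set $X\cap B(x,R)$ can be covered by $C(R/r)^s$ discs of radius $r$.\\
(b) $X$ is \emph{porous} if there is $\alpha>0$ such that every disc $B(x,r)$ contains a disc of radius $\alpha r$ disjoint from $X$.
\end{definition}

On the sphere one uses the spherical metric. By \cite[Theorem 5.2]{Lu}, $X$ is porous if and only if $\dimA X<2$.

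Several conditions are known to imply porosity. Przytycki and Urba\'nski \cite{PU} and Yin \cite{Yin} proved that a Julia set other than the sphere is porous if it contains no recurrent critical point. McMullen \cite{M98} proved porosity for quadratic polynomials with an invariant Siegel disc of bounded type. Lim \cite[Theorem 3.14]{Lim2} extended this to rational maps each of whose critical points lies in an attracting basin, on the boundary of a bounded type rotation domain, or in the grand orbit of such a domain.

In the opposite direction, McMullen \cite{M96} showed that Feigenbaum Julia sets with a priori bounds are `hairy', and in particular not porous. Fraser and Stuart \cite{FS} proved that a Cremer point forces $\dimA J=2$. They also computed $\dimA J$ for parabolic maps and described the remaining cases as an open programme. For polynomials, Carleson, Jones and Yoccoz \cite{CJY} excluded critical recurrence under the much stronger hypothesis that the basin of infinity is a John domain. Rivera-Letelier \cite[Question 1]{RL} asked whether a porosity condition is enough.

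\subsection{Rational maps}

Throughout, $T$ is a rational map of the sphere $\C_\infty$ of degree $d\geq2$, with Julia set $J$ and Fatou set $F$; see \cite{Mil} for background. The \emph{post critical set} $P(T)$ is the closure of the forward orbit of the critical values. We write $\omega(z)$ for the set of accumulation points of the sequence $T^n(z)$, and call $z$ \emph{recurrent} if $z\in\omega(z)$. The map is \emph{semi-hyperbolic} if it has no parabolic cycle and no recurrent critical point in $J$.

Every component of $F$ is eventually mapped to one of finitely many periodic components. Each of these belongs to an attracting or parabolic basin, or is a \emph{rotation domain}, meaning a Siegel disc or a Herman ring. A rotation domain has \emph{bounded type} if the rotation number $\theta$ of its first return map satisfies $\inf_{q\geq1}q\|q\theta\|>0$, where $\|\cdot\|$ is the distance to $\Z$.

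\section{Main results: recurrence forces full Assouad dimension}

Our main theorem applies to all rational maps. Its proof is completed in subsection \ref{s:final}.

\begin{theorem}\label{main}
Let $T$ be a rational map of degree at least 2. If $J$ contains a recurrent critical point which does not lie on the boundary of a rotation domain of bounded type, then $J$ is not porous, that is,
\[
\dimA J=2.
\]
\end{theorem}

The exception is necessary by \cite{M98}. The theorem covers every infinitely renormalisable quadratic polynomial, whether or not it has a priori bounds or a locally connected Julia set. It covers Collet--Eckmann polynomials with a recurrent critical point in $J$, although their Julia sets have upper box dimension below 2 \cite{PR}. It also recovers the result of \cite{FS} on Cremer points, since these lie in $\omega(c)$ for a recurrent critical point $c$ \cite{Ma}.

Combined with the known sufficient conditions, it gives two classifications.

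\begin{corollary}\label{class}
(i) If $T$ has no rotation domain and $J\neq\C_\infty$, then $\dimA J<2$ if and only if $J$ contains no recurrent critical point.\\
(ii) If $T(z)=z^d+c$, then $\dimA J=2$ if and only if $0$ is a recurrent point of $J$ and $T$ has no Siegel disc of bounded type.
\end{corollary}

The filled Julia set $K$ of a polynomial is \emph{boundary porous} if there is $\alpha>0$ such that each disc $B(x,r)$ with $x\in J$ and $r<1$ contains a disc of radius $\alpha r$ disjoint from $K$. The next result answers Rivera-Letelier's question.

\begin{theorem}\label{semi}
A polynomial of degree at least 2 is semi-hyperbolic if and only if its filled Julia set is boundary porous.
\end{theorem}

Returning to orbital sets, we obtain the following.

\begin{corollary}\label{orb}
Suppose that $T$ has no rotation domain, and let $E$ be a non-empty compact set disjoint from $J\cup P(T)$. Then $\dimA O_T(E)<2$ if and only if $\dimA E<2$ and $J$ contains no recurrent critical point.
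\end{corollary}

These three statements are proved in subsection \ref{s:cor}.

To prove Theorem \ref{main} we assume that $J$ is porous and study the time $\tau(x,r)$ which the disc $B(x,r)$ needs to become large. We first show that halving $r$ multiplies $\tau$ by at most a constant (Corollary \ref{doubling}). We then show that, on the limit set $Y$ of a recurrent critical point, shrinking $r$ by a large factor multiplies $\tau$ by a large factor (Corollary \ref{noflat}). Consequently a hole in $J$ next to $Y$ becomes large while a neighbouring piece of $Y$ is still small. This produces definite expansion of the hyperbolic metric outside $Y$, which is impossible for a hole of nearly maximal relative size.

Several ideas are borrowed. The area count in Proposition \ref{slow} adapts Ye's recent proof \cite{Ye} of the no wandering domains theorem to rescaling limits. The use of hyperbolic expansion to exclude holes follows McMullen \cite{M96}. The subharmonic rescaling in Lemma \ref{dist} is in the spirit of Eremenko and Sodin \cite{ES}, and Lemma \ref{obstruction} uses a form of Przytycki's shrinking neighbourhoods \cite{Pr}.

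\section{Proofs}

\subsection{Notation, first reductions, and rescaling limits}

\emph{Until the end of subsection \ref{s:final} we assume that $J$ is porous.} After a M\"obius conjugation, $\infty$ is a critical point in $F$ if there is one, and lies in a rotation domain otherwise. Then $J$ is bounded. Moreover, inverse branches of iterates on small discs near $J$ omit $\infty$, so Koebe's theorems apply to them.

To avoid repeatedly extracting subsequences, we fix a non-principal ultrafilter on $\mathbb N$. Points, radii and times will usually be sequences in a suppressed index $k$, and \emph{fixed} means independent of $k$. Limits are taken along the ultrafilter, and a statement holds if it is true for a set of $k$ in the ultrafilter. Thus a sequence with finitely many values is constant, and a normal sequence of maps converges.

We write $a\lesssim b$ if $a\leq Cb$ for a fixed $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. We write $a\ll b$ if $a/b\to0$, and $a\sim b$ if $a/b\to1$. The negation of $a\lesssim b$ is then $a\gg b$. A set is \emph{tiny} if its diameter tends to 0. We often use the \emph{diagonal principle}: a statement which holds for every fixed $K\in\mathbb N$ also holds for all $K\to\infty$ which grow slowly enough.

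A \emph{frame} is a pair $(x,r)$ with $r\to0$ and $\dist(x,J)\to0$, together with the coordinate $\zeta=(z-x)/r$. Two frames are \emph{equivalent} if $r\approx r'$ and $|x-x'|\lesssim r$. A bounded set $A$ in the $\zeta$-plane is identified with $x+rA$. A sequence $z$ \emph{lies in} an open set of the $\zeta$-plane if its coordinate converges to a point of that set. We write $J^*$ for the set of limits of points of $J$ in the frame. It is closed and porous, so it has zero area.

\subsection{Background from complex dynamics and hyperbolic geometry}

For a compact set $Y\subseteq\C_\infty$ with at least three points, let $\lambda_Y$ be the density of the hyperbolic metric of curvature $-1$ on the components of $\C_\infty\setminus Y$, and let $\area_Y$ be the corresponding area. The Julia set is uniformly perfect \cite{MR}, so by \cite{BP}
\begin{equation}\label{up}
\lambda_J(z)\approx 1/\dist(z,J)\qquad\text{on bounded subsets of }F.
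\end{equation}
We write $d_F$ for hyperbolic distance in $F$. It is infinite between different components.

A disc of fixed radius centred on $J$ covers $J$ after boundedly many iterates, and none of its images is tiny. With Koebe's theorem this gives the \emph{shrinking principle}: if $\varphi$ is an inverse branch of an iterate on a tiny disc $B(y,R)$ and $\dist(\varphi(y),J)\to0$, then $\varphi(B(y,tR))$ is tiny for each fixed $t<1$.

Let $N$ be a union of small closed discs centred at the attracting and parabolic periodic points, and let $N'$ be the union of the doubled discs. We take them small enough for the following consequences of the flower theorem \cite[\S10]{Mil} to hold at each parabolic point $a$, where $\mu$ is the number of attracting petals.
\begin{itemize}
\item[(P1)] If $r\to0$ and $n\ll r^{-\mu}$, then $T^n(B(a,r))$ is tiny.
\item[(P2)] A point $y\in J\setminus\{a\}$ in the disc about $a$ leaves $N'$ within $O(|y-a|^{-\mu})$ iterates.
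\item[(P3)] If $v\in P(T)\cap F$ tends to $a$, then $\dist(v,J)\approx|v-a|$.
\end{itemize}
A point of $F$ is \emph{trapped} if its entire forward orbit lies in $N$. Both the trapped points and the set $P(T)\cap F$ accumulate on $J$ only at parabolic points.

\begin{lemma}[{\cite{Zh}; for Herman rings see \cite[\S2.1]{Lim1}}]\label{zhang}
Each boundary component of a rotation domain of bounded type is a quasicircle. On it the first return map has a critical point and is quasisymmetrically conjugate to the rotation.
\end{lemma}

\begin{lemma}\label{area}
Let $Y\subseteq Y'$ be compact sets with at least three points, and let $Z$ be finite.\\
(i) The measure $\area_{Y\cup Z}-\area_Y$ on $\C_\infty\setminus Y$, with density $\lambda_{Y\cup Z}^2-\lambda_Y^2$, has mass at most $2\pi\#Z$.\\
(ii) $\lambda_{Y'\cup Z}/\lambda_{Y'}\leq\lambda_{Y\cup Z}/\lambda_Y$ outside $Y'\cup Z$.
\end{lemma}

For finite $Y$, part (i) follows from the Gauss--Bonnet formula $\area_Y(\C_\infty\setminus Y)=2\pi(\#Y-2)$. In general, approximate $Y$ by finite subsets and apply Fatou's lemma. Part (ii) follows from Solynin's inequality, which says that the product of the hyperbolic densities of $\Omega_1\cap\Omega_2$ and $\Omega_1\cup\Omega_2$ is at most the product of those of $\Omega_1$ and $\Omega_2$; see \cite[Theorem 1.1]{KR}.

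Let $V$ be the set of critical values of $T$, so that $\#V\leq 2d-2$. Since $T$ is a covering over the complement of $Y\cup V$,
\begin{equation}\label{cover}
\lambda_{T^{-1}(Y)}(z)\leq\lambda_{Y\cup V}(T(z))\,|T'(z)|.
\end{equation}

\subsection{Preliminary estimates}

Fix $\eta>0$ much smaller than $\diam J$ and than the discs of $N$. For $x\in J$ define the \emph{escape time}
\[
\tau(x,r)=\min\{n\geq0:\diam T^n(B(x,r))>\eta\}.
\]
It is non-increasing in $r$, and tends to infinity if and only if $r\to0$. When $x$ and $n$ are understood we write
\[
M(s)=\max_{|z-x|\leq s}|T^n(z)-T^n(x)|.
\]
Porosity gives the following substitute for Koebe's theorem.

\begin{lemma}\label{dist}
The maps $\zeta\mapsto (T^n(x+r\zeta)-T^n(x))/M(r/2)$, where $x\in J$, $r>0$ and $n<\tau(x,r)$, form a locally bounded family on the unit disc $\D$. There are constants $\kappa>0$ and $D\in\mathbb N$ such that, for all such $x,r,n$:\\
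(i) $T^n$ is at most $D$-to-one on $B(x,r/2)$;\\
(ii) for $s\leq r/2$ and $0<t\leq1$, the component of $T^{-n}(B(T^n(x),\kappa t^DM(s)))$ containing $x$ lies in $B(x,ts)$.
\end{lemma}

\begin{proof}
Let $u(\zeta)=\log|T^n(x+r\zeta)-T^n(x)|$. Since $T^n(x)\in J$, the Schwarz lemma and \eqref{up} give
\begin{equation}\label{grad}
|\nabla u(\zeta)|\leq Cr/\dist(x+r\zeta,J).
\end{equation}
Fix $\varrho<1$. For $|\zeta|<\varrho$ let $B_\zeta=B(\zeta,(\varrho-|\zeta|)/4)$, and let $Q_\zeta$ be the supremum of $u$ over $B_\zeta$ minus its mean over $B_\zeta$. Then $Q=\sup_\zeta Q_\zeta$ is finite, because on $|\zeta|\leq\varrho$ the function $u$ is smooth apart from finitely many logarithmic terms. If two of these discs overlap in a definite proportion of each, then averaging over the overlap shows that the two suprema of $u$ differ by $O(Q)$. By chaining discs, local boundedness follows once we bound $Q$ uniformly.

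Suppose that $Q\to\infty$ along a sequence. Choose $\zeta$ with $Q_\zeta\geq Q/2$, rescale $B_\zeta$ to $\D$, and put $v=(u-\sup_{B_\zeta}u)/Q$. These subharmonic functions are uniformly bounded above on $B(0,2)$. On $\D$ they have supremum 0 and mean in $[-1,-1/2]$. They therefore converge in $L^1_{\mathrm{loc}}$ to a subharmonic function. By \eqref{grad}, the limit is locally constant outside the limit of the rescaled Julia sets, which has zero area by porosity. Subharmonic functions belong to $W^{1,1}_{\mathrm{loc}}$, so the limit is a constant, and it is at most $-1/2$. By Hartogs' lemma this contradicts $\sup_\D v=0$.

Every limit of our family vanishes at 0 and is non-constant. Compactness now gives (i), the inequality $M(r/4)\gtrsim M(r/2)$, and the case $t=1$, $s=r/2$ of (ii). Applying the last two statements to all smaller concentric discs, and enlarging $D$, gives (ii).
\end{proof}

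In particular, if $n<\tau(x,r)$, then
\begin{equation}\label{tiny}
T^n(B(x,r/2))\text{ is tiny unless }\tau(x,r)\leq n+O(1).
\end{equation}

\begin{lemma}\label{wander}
There is $\varepsilon_0>0$ such that if $z\in F$, $p\geq1$ and $d_F(z,T^p(z))<\varepsilon_0$, then $z$ is trapped or lies in a rotation domain.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $d_F(z,T^p(z))\to0$. The component of $z$ is periodic, so it belongs to an attracting or parabolic basin. Let $w$ be the last point of the orbit of $z$ outside $N$. Then $d_F(w,T^p(w))\to0$, so $w$ and $T^p(w)$ have a common limit $w_\infty\in\partial N$, whose orbit stays in $N$. By (P2), $w_\infty\in F$. Thus $w_\infty$ is not periodic, and near it the iterates converge uniformly to a cycle in the interior of $N$. This contradicts $T^p(w)\to w_\infty$, whether $p$ is bounded or not.
\end{proof}

\subsection{Rotation domains}

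The purpose of this subsection is Lemma \ref{identity}. If there are no rotation domains, it follows at once from Lemma \ref{wander}, and the next lemma may be skipped.

\begin{lemma}\label{bt}
Every rotation domain of $T$ has bounded type.
\end{lemma}

\begin{proof}
Passing to an iterate, assume that all rotation domains are invariant. Next to each of their boundary components there is a conformal \emph{chart} $\psi:\{0<\im w<h\}/\Z\to F$ with $T(\psi(w))=\psi(w+\theta)$, such that $\psi(w)$ approaches $J$ as $\im w\to0$. We take the images of these finitely many charts to be bounded and disjoint. By \eqref{up}, $|\psi'(w)|\im w\approx\dist(\psi(w),J)$ for small $\im w$.

Suppose the lemma fails. Let $q=q_k$ be the least positive integer with $q\|q\theta\|<1/k$ for some chart, and let $\psi$ be a chart minimising $\varepsilon=\|q\theta\|$. Then $q\to\infty$ and $q\varepsilon\to0$. By minimality of $q$, the points $j\theta$, $0\leq j<q$, lie within $\varepsilon$ of $q$ distinct multiples of $1/q$ modulo 1. Put $z_t=\psi(t+i\varepsilon)$ and $r_t=\dist(z_t,J)$. Let $P$ consist of the critical values of $T^q$ and three points of $J$ independent of $k$, so that $\#P\lesssim q$.

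\step{Step 1: good angles.} We find a set of \emph{good} $t\in\mathbb R/\Z$, of measure at least $1/2$, on which uniformly:
\begin{itemize}
\item[(a)] $z_t$ stays a fixed distance from the parabolic points;
\item[(b)] the $q$ arcs $\{\psi(t-j\theta+iy):0<y\leq1/q\}$, $0\leq j<q$, are tiny;
\item[(c)] $\dist(z_t,P)\gg r_t$.
\end{itemize}
The boundary values of $\psi$ take each value only on a null set, so (a) holds off a set of small measure. By Cauchy--Schwarz, the sum of the squared lengths in (b) has mean at most the Euclidean area of $\psi(\{\im w<1/q\})$. So (b) holds off a set of measure $o(1)$, and the same is true in every chart.

The mean over $t$ of $\area_P(\psi(B(t+i\varepsilon,\varepsilon/2)))$ is $O(q\varepsilon)$. So this area tends to 0 for $t$ outside a set of measure $o(1)$. For such $t$, comparison with a thrice punctured sphere shows that $P$ has at most one limit point $v$ in the frame $(z_t,r_t)$. In that frame $w\mapsto\psi(t+\varepsilon w)$ converges to a univalent map $\Psi$ of the upper half-plane $\mathbb H$, which omits $v$. Fix large $K$ and $S$. By Koebe's theorem, $\log|\Psi-v|$ varies by $O(\log S)$ on the $1/2$-neighbourhood of $[-S,S]+i$. The image of this neighbourhood thus has area $O(\log S)$ in the metric $|dz|/|z-v|$. It follows that the set of $s\in[-S,S]$ with $|\Psi(s+i)-v|\leq K|\Psi'(s+i)|$ has length $O(K^2\log S)$. Averaging over $t$ and letting $S\to\infty$, we see that $\{t:\dist(z_t,P)\leq Kr_t\}$ has measure $o(1)$ for each fixed $K$. The diagonal principle gives (c).

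\step{Step 2: the limit at a good angle.} Let $t$ be good, and multiply the coordinate of $(z_t,r_t)$ by a constant so that $\Psi(i+1)-\Psi(i)=1$. For $j\leq q$ let $\varphi_j$ be the branch of $T^{-j}$ taking $z_t$ to $z_{t-j\theta}$. By (c) it is defined on every fixed disc of the frame, so after normalisation it converges to an affine map. Taking $j=q$ gives $\Psi(w+1)=a\Psi(w)+b$. Since $\Psi'(w+1)/\Psi'(w)\to1$ as $\im w\to\infty$, we have $a=b=1$. So $T^q$ converges on the whole plane to a translation by $\pm1$.

Let $\tilde\psi$ be any chart and $\tilde\varepsilon=\|q\tilde\theta\|$. Call $\tilde\psi(w)$ \emph{visible} if it is bounded in the frame and $\im w\geq\tilde\varepsilon$. Computing its displacement under $T^q$ in two ways gives
\[
r_t\approx(\tilde\varepsilon/\im w)\dist(\tilde\psi(w),J).
\]
Hence $\im w\approx\tilde\varepsilon$ and $\dist(\tilde\psi(w),J)\approx r_t$. So $w'\mapsto\tilde\psi(\operatorname{Re}w+\tilde\varepsilon w')$ converges to a univalent $\tilde\Psi$ with $\tilde\Psi(w'+1)=\tilde\Psi(w')\pm1$. The set $\tilde\Psi(\mathbb H)/\Z$ is a punctured disc about one end of $\C/\Z$, and we call the point \emph{upper} or \emph{lower} accordingly. The point $z_t$ is upper. Any two neighbourhoods of the upper end overlap, so
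\begin{equation}\label{upper}
\text{every upper point has the form }\psi(w)\text{ with }|w-t|\lesssim\varepsilon.
\end{equation}

There is also a lower point. Take $\zeta_0\in J^*$. By porosity there is a disc of large fixed radius which lies below $\zeta_0$ and misses $J^*$. Its centre has small hyperbolic displacement under $T^q$, so by (a) and Lemma \ref{wander} it lies in a rotation domain and is visible. The corresponding punctured disc contains the horizontal circle through this centre and omits $\zeta_0$, so its puncture is the lower end. Adjusting the height, we obtain a lower point $\tilde\psi(\tilde t+i\tilde\varepsilon)$, which we call a \emph{partner} of $t$. All this holds for every sequence of good angles, so the implied constants can be taken uniform.

\step{Step 3: a partner satisfying (b).} Choose $\gtrsim1/\varepsilon$ good angles which are $\varepsilon$-separated and have partners in the same chart. By \eqref{upper}, the intervals $[\tilde t-\tilde\varepsilon,\tilde t+\tilde\varepsilon]$ have bounded overlap. Since $\tilde\varepsilon\geq\varepsilon$, it follows that $\tilde\varepsilon\approx\varepsilon$ and that their union has measure $\gtrsim1$. Every point of such an interval also gives a partner. So we can choose a good $t$ with a partner for which (b) holds in the chart $\tilde\psi$.

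\step{Step 4: the contradiction.} Let $I$ be the segment from $z_t$ to its partner. For $0\leq j<q$ the arc $\varphi_j(I)$ is tiny. It joins $z_{t-j\theta}$ to $\tilde\psi(\tilde t-j\tilde\theta+i\tilde\varepsilon)$, because $\varphi_j=T^{q-j}\circ\varphi_q$ and $\varphi_q$ keeps the partner in its rotation domain. Prolong it at both ends by the arcs in (b), up to height $1/q$, to get a tiny path $\pi_j$.

As $\varphi_j$ commutes with $T^q$, the latter also converges to a translation in the frame at $z_{t-j\theta}$. So the description of visible points, including \eqref{upper}, holds there too. In particular $\varphi_j(I)$ does not reach height $1/q$ in either chart. The scale of each of these $q$ frames is comparable to the displacement of $T^q$ at any bounded point, so two frames with a common bounded point are equivalent. By \eqref{upper} this cannot happen for $j\neq j'$, since $\|(j-j')\theta\|\gg\varepsilon$. A visible point on a prolonging arc has height $\approx\varepsilon$, so it is bounded in the frame to which that arc belongs. It follows that the paths $\pi_j$ are disjoint and that the angles $j\tilde\theta$ are $\gg\tilde\varepsilon$ apart. These angles therefore also lie within $\tilde\varepsilon$ of $q$ distinct multiples of $1/q$.

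The paths thus cut the annulus between the two curves of height $1/q$ into $q$ quadrilaterals with tiny boundaries. They all omit a fixed open set, so they are tiny, and the annulus lies within $o(1)$ of $J$. However, the annulus between the curves of height $h/2$ is an open set meeting $J$. So it contains a point of $F$ outside the rotation domains, and this point belongs to all the smaller annuli. This is a contradiction.
\end{proof}

\begin{lemma}\label{identity}
There is $\varepsilon_1>0$ such that if $(x,r)$ is a frame with $x\in J$, $p\geq1$ and $|T^p(z)-z|\leq\varepsilon_1r$ on $B(x,r)$, then $B(x,r/2)$ contains a trapped point.
\end{lemma}

\begin{proof}
Choose $z\in B(x,r/8)$ with $\dist(z,J)\geq\alpha r/8$. If $\varepsilon_1$ is small and $z$ is not trapped, then by Lemma \ref{wander} it lies in a rotation domain, which $T^p$ preserves. The segment $[z,x]$ meets a boundary curve of this domain at a point $w$. Let $I\subseteq B(x,r/2)$ be an arc of that curve which starts at $w$ and has diameter $r/4$, and let $|I|$ be its length in the rotation coordinate.

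By Lemmas \ref{bt} and \ref{zhang}, $T^p$ rotates the curve by at most $\varepsilon|I|$, where $\varepsilon\to0$ as $\varepsilon_1\to0$. Bounded type gives $p\gtrsim1/(\varepsilon|I|)$. It also implies that the first $O(1/|I|)$ returns of $I$ cover the curve, including its critical point. So for small $\varepsilon_1$ the map $T^p$ has a critical point on $I$. But $(T^p)'$ is close to 1 on $B(x,r/2)$ by Cauchy's estimate.
\end{proof}

\subsection{Escape times are doubling}

Fix a sequence $q\to\infty$, and call a time $i\geq0$ \emph{short} if $i\lesssim q$. A point in the plane of a frame is \emph{slow} if it has a fixed neighbourhood whose image under $T^i$ is tiny and within $o(1)$ of $J$ for every short $i$. A \emph{slow domain} is a component of the set of slow points. We record four properties of a slow domain $U$.

\begin{itemize}
\item[(S1)] \emph{$U$ is simply connected.} The images of a Jordan curve in $U$ are tiny at short times. By induction on time and the maximum principle, so are the images of its interior.

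\item[(S2)] \emph{Let $Q$ be a repelling cycle of period at least 3. Every fixed disc centred on $\partial U$ meets $T^{-m}(Q)$ for some short $m$.} Otherwise, for short $i$, Montel's theorem shows that $T^i$ converges on the disc. The limit is a constant in $J$, as it is on $U$, so the centre is slow.

\item[(S3)] \emph{If a sequence lies in $U$ and in a slow domain of a frame of much larger scale, then $U=\C$.} This is immediate from the definition.

\item[(S4)] \emph{For short $i$, the map $T^i$ converges on $U$, in a suitable target frame, to a non-constant holomorphic map into a slow domain.} Near a point of $U\cap J^*$, a non-constant normalised limit exists by Lemma \ref{dist}. Near any other point it exists by Koebe's theorem. Indeed, $T$ is injective on hyperbolic discs of $F$ which have small fixed radius and lie near $J$, so $T^i$ is univalent on a fixed neighbourhood. The normalisations on overlapping neighbourhoods are equivalent, and the image consists of slow points because the limit is open.
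\end{itemize}

\begin{proposition}\label{slow}
Let $U\ni0$ be a slow domain of the frame $(x,r)$. Suppose that either\\
(a) $x\in J$, or\\
(b) $U\cap J^*=\varnothing$, and for no short $i$ is $T^i(x)$ trapped or in a rotation domain.\\
Then $U=\C$.
\end{proposition}

\begin{proof}
Suppose $U\neq\C$. We treat both cases together, assuming in case (b) that case (a) has been proved. For short $i$, (S4) provides a frame centred at $x_i=T^i(x)$ and a slow domain $U_i\ni0$. For short $i\leq j$ it provides the limit $g_{ij}:U_i\to U_j$ of $T^{j-i}$.

Let $\mathcal H$ be the ordered set of short times $i$ with $U_i\neq\C$. It is an initial segment, by (S1) and Liouville's theorem. It is closed under $i\mapsto i+1$, because $T$ converges to a polynomial between consecutive frames. In case (b), case (a) shows that $U_i\cap J^*=\varnothing$ for all $i\in\mathcal H$. So in both cases we may \emph{restart} at any $i\in\mathcal H$, replacing $U$ by $U_i$. When convenient, we identify these $U_i$ with $\D$ by Riemann maps fixing 0.

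\step{Step 1: returns move the origin a definite distance.} Let $i\in\mathcal H$ and let $p\geq1$ be short. Suppose that $T^p$ takes some sequence lying in $U_i$ to a sequence lying in $U_i$. By (S3), $T^p$ then converges in frame $i$ to a map $h:U_i\to U_i$, which we call a \emph{return}. A return has no attracting fixed point, since attracting cycles of $T$ do not approach $J$. In particular it is non-constant, so frames $i$ and $i+p$ are equivalent and $U_{i+p}$ coincides with $U_i$. The same $p$ defines a return $h_j$ of $U_j$ for every later $j\in\mathcal H$, with $h_j\circ g_{ij}=g_{ij}\circ h$.

We claim that the hyperbolic distance from 0 to $h(0)$ in $U_i$ is bounded below, uniformly over all $i\in\mathcal H$ and all returns. In case (b) this follows from Lemma \ref{wander}.

In case (a) we first note that no trapped point lies in $U_i$. Otherwise $x_i$ tends to a parabolic point $a$. Let $R$ be the larger of $|x_i-a|$ and the scale of frame $i$. By uniform perfectness some $y\in J$ with $|y-a|\approx R$ lies in $U_i$. At short times its orbit is within $o(1)$ of the trapped orbit, so $q\ll R^{-\mu}$ by (P2). Then $U_i=\C$ by (P1), a contradiction.

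Lemma \ref{identity} and Koebe's theorem now show that returns, as self-maps of $\D$, do not accumulate at the identity. If the claim failed, they would accumulate at a map fixing 0. If this map is not a rotation, nearby returns have an attracting fixed point. If it is a rotation, suitable powers of nearby returns accumulate at the identity. This proves the claim.

\step{Step 2: the maps $g_{ij}$ are eventually almost isometries.} We show that there are $i_1\leq i_2\leq\cdots$ in $\mathcal H$ and a choice of Riemann maps such that
\begin{equation}\label{almost}
g_{ij}\to\mathrm{id}\quad\text{as }l\to\infty,\text{ uniformly over }i_l\leq i\leq j\text{ in }\mathcal H.
\end{equation}
It suffices to make the $g_{ij}$ close to rotations, since we can then normalise so that $g_{ij}'(0)>0$.

If there is a return $h$, restart at its domain. The distance from 0 to $h_i(0)$ in $U_i$ is non-increasing in $i$ and bounded below by Step 1. Choose $i_l$ so that it tends to its infimum, and apply the Schwarz lemma.

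Suppose there are no returns. By (S3), each critical point lies in at most one $U_i$ with $i\in\mathcal H$, and we restart so that none does. Let $i\in\mathcal H$. Each critical orbit lies in $U_i$ for at most one short time, so $T^i$ has only finitely many critical values in $U_i$. Take hyperbolic discs $\Delta'\Subset\Delta\Subset U_i$ about 0 such that $\Delta'$ contains them. Let $j\geq0$ be least such that the branch $\varphi$ of $T^{-(i-j)}$ taking $x_i$ to $x_j$ exists on $\Delta$. By the shrinking principle and (S3), $\varphi$ converges to a map into $U_j$.

If $j>0$, then the component of $T^{-1}(\varphi(\Delta'))$ containing $x_{j-1}$ stays in a compact subset of $U_{j-1}$, and so contains no critical point. Also $\varphi(\Delta\setminus\Delta')$ contains no critical value of $T$. Hence the branch can be continued one more step, contrary to the choice of $j$. So $j=0$, and $g_{0i}$ has a right inverse $\Delta\to U$ fixing 0. As $\Delta$ is arbitrarily large, $g_{0i}$ is an isometry by the Schwarz lemma. This proves \eqref{almost}.

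\step{Step 3: a wandering set of large area.} Consider sequences, indexed by $l$, of returns at times $i\geq i_l$ which move 0 a bounded distance. Let $\Gamma^+$ be the set of their limits along the ultrafilter in $l$. A return is a map $g_{i,i+p}$ followed by a change of Riemann map, so $\Gamma^+\subseteq\operatorname{Aut}\D$ by \eqref{almost}. Again by \eqref{almost}, moving the returns to later times does not change the limit. So any two elements of $\Gamma^+$ are limits of returns of the same domains.

Returns of one domain commute and are closed under composition, and if $p<p'$ define returns then so does $p'-p$. Therefore $\Gamma^+\cup\{\mathrm{id}\}\cup(\Gamma^+)^{-1}$ is an abelian group. By Step 1 it is discrete and $\mathrm{id}\notin\Gamma^+$. So it is cyclic, and has a fundamental domain of infinite area. In the interior of this domain choose a compact set $A$ of hyperbolic area greater than $2\pi(D+2d)$, and a compact neighbourhood $A'$ of $A$.

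For $l$ large enough and all $i\geq i_l$ in $\mathcal H$, the map $g_{i_li}$ is injective near $A$ and takes $A$ into $A'$, and no return $h$ of $U_i$ has $h(A')\cap A'\neq\varnothing$. Restart at $i_l$ and regard $A$ as a subset of $U$. Then
\begin{equation}\label{wanderA}
T^j\text{ is injective on }A\quad\text{and}\quad T^i(A)\cap T^j(A)=\varnothing\qquad\text{for all }i<j\text{ in }\mathcal H.
\end{equation}

\step{Step 4: counting area.} As finite sets approximate $\partial U$, the hyperbolic metrics of their complements converge on $A$ to that of $U$. So by (S2) there are a short time $m$ and a fixed number of points of $T^{-m}(Q)$ in whose complement $A$ has area greater than $2\pi(D+2d)$. Let $Y$ be the union of their forward orbits. Then $T(Y)\subseteq Y$, $T^m(Y)\subseteq Q$ and $\#Y\lesssim q$.

If $i$ is short and $U_i=\C$, then $\area_Y(T^i(A))\leq2\pi D+o(1)$. To see this, let $B$ be a large fixed disc in frame $i$. Its tiny image $T^m(B)$ contains at most one point of $Q$, so $\#(Y\cap B)\leq D$ by Lemma \ref{dist}(i). By Lemma \ref{area}(i), $\area_Y(T^i(A))$ is at most $2\pi D$ plus the area of $T^i(A)$ in the hyperbolic metric of $B$, and the latter is small when $B$ is large.

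For each $k$, let $n$ be the first time at which one of the following fails: $T^n$ is injective on $A$; $T^n(A)$ misses the earlier images of $A$; $\area_Y(T^n(A))>2\pi(D+1)$. The total area is less than $2\pi\#Y$, so $1\leq n\leq\#Y$, and $n$ is short. By the previous paragraph $n-1\in\mathcal H$, so $n\in\mathcal H$. By \eqref{wanderA}, the first two properties hold at time $n$. Put $\nu=\area_{Y\cup V}-\area_Y$. Since $Y\subseteq T^{-1}(Y)$, inequality \eqref{cover} and Lemma \ref{area}(i) give
\[
\area_Y(T^n(A))\geq\area_Y(A)-\sum_{i=1}^n\nu(T^i(A))>2\pi(D+2d)-2\pi(2d-2).
\]
So the third property holds as well, a contradiction.
\end{proof}

\begin{corollary}\label{doubling}
There are $C,\beta>0$ such that $\tau(x,tr)\leq Ct^{-\beta}\tau(x,r)$ for all $x\in J$, $r\leq\eta/2$ and $0<t\leq1$. In particular, $\tau(x,r)\lesssim r^{-\beta}$.
\end{corollary}

\begin{proof}
It is enough to treat $t=1/2$. Suppose that $\tau(x,r/2)\gg q:=\tau(x,r)$ along a sequence. Then $r\to0$, and 0 is slow in the frame $(x,r)$ by \eqref{tiny}. By Proposition \ref{slow} the whole plane is slow. But $T^q(B(x,r))$ is not tiny.
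\end{proof}

\subsection{Flat frames and critical recurrence}

For $x\in J$ and $n\geq0$ let $s$ be the largest radius with $\tau(x,s)>n$, and put $\rho(x,n)=M(s/2)$. If $y=T^n(x)$ and $R\leq\rho(x,n)$, the \emph{lift} of $B(y,R)$ is the disc $B(x,b)$ with $M(b)=R$. It has the following properties.
\begin{itemize}
\item[(L1)] $\tau(x,b)\geq n+\tau(y,R)$.
\item[(L2)] For $0<t\leq1$, the component of $T^{-n}(B(y,\kappa t^DR))$ containing $x$ lies in $B(x,tb)$. Hence $\tau(x,tb)\leq n+\tau(y,\kappa t^DR)$.
\item[(L3)] If $T^{n'}(x')=x$ and $\rho(x',n')\gtrsim b$, then $\rho(x',n+n')\gtrsim R$.
\end{itemize}
The first is clear and the second is Lemma \ref{dist}(ii). For the third, lift a small fixed multiple of $B(x,b)$ to $B(x',b')$. Then $\tau(x',b')>n+n'$ by (L1), and the image of $B(x',b'/2)$ under $T^{n+n'}$ contains a disc of radius $\gtrsim R$ by (L2).

\begin{lemma}\label{lift}
If $x\in J$, $R\to0$ and $n\lesssim\tau(T^n(x),R)$, then $\rho(x,n)\gtrsim R$.
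\end{lemma}

\begin{proof}
Since $\tau(x,2s)\leq n$, (L1) and Corollary \ref{doubling} give $\tau(T^n(x),\rho(x,n))\leq\tau(x,s/2)\leq C_1(n+1)$ for all $x$ and $n$. So a disc with escape time greater than $C_1(n+1)$ has a lift along every backward orbit of length $n$. Split the given orbit into boundedly many blocks which are short enough for this. Lifting does not decrease escape times, so we can apply (L3) to each block in turn.
\end{proof}

Call a frame $(y,R)$ with $y\in J$ \emph{flat} if $\tau(y,KR)\sim\tau(y,R)$ for every fixed $K\geq1$. We refer to $\tau(y,R)$ as its \emph{time}.

\begin{lemma}\label{flat}
Let $(y,R)$ be a frame with $y\in J$, and let $q=\tau(y,R)$.\\
(i) If the limits of $\tau(y,tR)/q$, for fixed $t\in(0,1)$, are bounded independently of $t$, then some frame centred at $y$ is flat with time $\approx q$.\\
Suppose now that $(y,R)$ is flat.\\
(ii) Every equivalent frame centred on $J$ is flat with time $\sim q$.\\
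(iii) If $T^n(x)=y$ and $R\ll\rho(x,n)$, then the lift $(x,b)$ is flat with time $\sim n+q$. Moreover $n<\tau(x,Kb)$ for all fixed $K$, and $T^n$ converges between the two frames to a non-constant polynomial.\\
(iv) $B(y,R)$ does not meet $P(T)\cap F$.
\end{lemma}

\begin{proof}
(i) The limits increase to some $L$ as $t\downarrow0$. By the diagonal principle there is $t\to0$ with $\tau(y,tR)\sim Lq$. By monotonicity, $(y,tR)$ is flat.

(ii) Choose $\Lambda\to\infty$ with $n+1:=\tau(y,\Lambda R)\sim q$, and let $R_1=M(R)$ for the map $T^n$ at $y$. Then $R_1\leq\eta/\Lambda$ and $\tau(T^n(y),R_1)\leq q-n\ll q$. Let $(y',R')$ be equivalent to $(y,R)$, with $y'\in J$. By Lemma \ref{dist}, $T^n(B(y',R'))$ contains a disc of radius $\approx R_1$ about $T^n(y')$, and $|T^n(y')-T^n(y)|\lesssim R_1$. Corollary \ref{doubling} gives $n<\tau(y',R')\leq n+o(q)$.

(iii) By Lemma \ref{dist}, $b\ll s$ and $M(Kb)\lesssim R$ for fixed $K$. So the limit is entire, non-constant and at most $D$-to-one. The escape times follow from (L1), (L2) and (ii).

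(iv) Otherwise (P3) gives a parabolic point $a$ with $|y-a|\lesssim R$, and $(a,R)$ is flat by (ii). But $\tau(a,r)\approx r^{-\mu}$ by (P1) and (P2).
\end{proof}

The next lemma locates a critical point which obstructs an inverse branch.

\begin{lemma}\label{obstruction}
Let $(y,R)$ be a frame with $y\in J$ such that $B(y,R)$ misses $P(T)\cap F$, and let $q=\tau(y,R)$. Let $y=y_0,y_1,\dots,y_m$ be a backward orbit along which there is no branch of $T^{-m}$ on $B(y,R/2)$. Then there are a critical point $c\in J$ and a time $1\leq n\leq m$ such that:\\
(i) $T^n(c)\in B(y,R)$;\\
(ii) the component of $T^{-n}(B(y,R/4))$ containing $y_n$ lies in a tiny disc $B(c,R')$ with $\tau(c,R')\gtrsim q$;\\
(iii) if $(y,R)$ is flat, then some frame centred at $c$ is flat with time $\approx n+q$.
\end{lemma}

\begin{proof}
Write $\varphi_j$ for the branch of $T^{-j}$ taking $y$ to $y_j$. For $\sigma\in[1/2,1]$ let $n(\sigma)\leq m$ be the least $j$ such that $\varphi_j$ does not exist on $B(y,\sigma R)$. Put $\sigma_0=1$ and $\sigma_l=\sigma_{l-1}-1/(4l^2)>1/2$. Let $l\geq1$ be least with $n(\sigma_l)+q\leq2(n(\sigma_{l-1})+q)$, and set
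\[
n=n(\sigma_l),\qquad n'=n(\sigma_{l-1})-1,\qquad\delta=1/(4l^2).
\]
Then
\begin{equation}\label{borel}
n+q\geq2^{l-1}q.
\end{equation}
On $B(y,\sigma_lR)$ the branch $\varphi_{n-1}$ exists and $\varphi_n$ does not. So this disc contains a point $v$ such that $[y,v]$ lifts under $T^n$ to a path from $y_n$ to a critical point $c$. This gives (i). Since $v\in P(T)$, both $v$ and $c$ lie in $J$.

The branch $\varphi_{n'}$ exists on $B(v,\delta R)$. Let $w=\varphi_{n'}(v)=T^{n-n'}(c)$ and $a=\delta R|\varphi_{n'}'(v)|/8$. Then $B(w,a)\subseteq\varphi_{n'}(B(v,\delta R/2))$, so the shrinking principle gives $\tau(w,a)\geq n'+q\gtrsim n$. By Lemma \ref{lift}, a small fixed multiple of $B(w,a)$ has a lift $B(c,b)$. By (L1), $\tau(c,b)\geq n+q$. By (L2) and Koebe's theorem there is a fixed $\kappa'\in(0,1)$ such that, for $0<t\leq1$,
\begin{equation}\label{comp}
\text{the component of }T^{-n}(B(v,\kappa't^D\delta R))\text{ containing }c\text{ lies in }B(c,tb).
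\end{equation}

Suppose $(y,R)$ is flat and $t$ is fixed. If $l$ is bounded, then $\tau(v,\kappa't^D\delta R)\sim q$ by Lemma \ref{flat}(ii). If $l\to\infty$, this time is $\lesssim\delta^{-\beta}q\ll n+q$ by Corollary \ref{doubling} and \eqref{borel}. In both cases \eqref{comp} gives $\tau(c,tb)\sim n+q$, and (iii) follows from Lemma \ref{flat}(i).

For (ii), let $e$ be the local degree at $c$. By \eqref{comp}, $\varphi_{n-1}$ maps the convex set $B(v,\kappa'\delta R)\cap B(y,\sigma_lR)$ to within $O(b^e)$ of $T(c)$. This set contains a disc of radius $\approx\delta R$ centred on $[y,v]$. So by Koebe's theorem on $B(y,\sigma_lR)$, the connected set $\varphi_{n-1}(B(y,R/4)\cup[y,v])$ lies within $O(\delta^{-C}b^e)$ of $T(c)$, for a fixed $C$. Now $b\lesssim(n+q)^{-1/\beta}$ by Corollary \ref{doubling}, so $\delta^{-C}b\to0$ by \eqref{borel}. Pulling back once more gives the inclusion in (ii) with $R'\approx\delta^{-C}b$. Finally, $\tau(c,R')\gtrsim\delta^{C\beta}(n+q)\gtrsim q$.
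\end{proof}

\begin{proposition}\label{nobad}
If $(T^m(x),R)$ is flat, then $\rho(x,m)\gg R$.
\end{proposition}

\begin{proof}
Call $(q,m)$ \emph{bad} if there is a flat frame $(T^m(x),R)$ with time $\sim q$ and $\rho(x,m)\lesssim R$. Let $\mathcal C(q,m)$ be the set of critical points $c\in J$ such that $T^j(c)\in B(c,r)$ for some $j$ and $r$ with $1\leq j\ll m$ and $\tau(c,r)\gg q$. Suppose that bad pairs exist, and take one with $\#\mathcal C(q,m)$ minimal. Put $y_j=T^{m-j}(x)$ and $y=y_0$.

\step{Step 1: some critical point returns on many time scales.} Fix a large integer $L$. Choose $\Lambda\to\infty$ with $\tau(y,\Lambda R)\sim q$, and radii
\[
\Lambda R\gg S_1\gg R_1\gg S_2\gg R_2\gg\cdots\gg S_{L+1}\gg R_{L+1}\gg R.
\]
The frames $(y,R_l)$ are flat. Let $j_l+1$ be the least $j$ with $\rho(y_j,j)<S_l$, so that $0\leq j_1\leq j_2\leq\cdots<m$. Let $\Delta_l$ be the lift of $B(y,R_l)$ at $y_{j_l}$. By Lemma \ref{flat}(iii) it is flat, with time $q_l\sim j_l+q$.

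Let $l\leq L$, and consider the part of the backward orbit from $y_{j_l}$ to $y_{j_{l+1}+1}$. By (L3) and $R_l\gg S_{l+1}$, the value of $\rho$ along this part is much smaller than the radius of $\Delta_l$. Lemma \ref{lift} therefore gives $q_{l+1}\gg q_l$. Also, by Koebe's theorem and the shrinking principle, there is no inverse branch along this part on the concentric disc $\frac12\Delta_l$.

Apply Lemma \ref{obstruction} to $\Delta_l$, obtaining $c_l$, $n_l$ and $R_l'$, and put $m_l=j_l+n_l\leq j_{l+1}+1$. If $l+2\leq l'\leq L$, then $m_l\leq j_{l'}$, and $T^{j_{l'}-j_l}(\Delta_{l'})\subseteq\frac14\Delta_l$ by (L2). Since $T^{n_{l'}}(c_{l'})\in\Delta_{l'}$, Lemma \ref{obstruction}(ii) gives
\[
T^{m_{l'}-m_l}(c_{l'})\in B(c_l,R_l'),\qquad\tau(c_l,R_l')\gtrsim q_l,\qquad1\leq m_{l'}-m_l\lesssim q_{l'+1}.
\]
If $L$ is large enough, one critical point $c$ occurs for $2D+2$ even values of $l$. Write $p_0\ll p_1\ll\cdots\ll p_{2D+1}$ for the corresponding $q_l$, so that $q\ll p_0$ and $p_{2D+1}\lesssim m$. For $i\leq 2D-1$ we have shown that
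\begin{equation}\label{returns}
c\text{ returns, in time }\ll p_{i+2},\text{ to a disc about }c\text{ with escape time }\gtrsim p_i.
\end{equation}
In particular $c\in\mathcal C(q,m)$. By Lemma \ref{obstruction}(iii) there is also a flat frame $(c,b_0)$ whose time $q_0'$ satisfies $q\ll q_0'\ll p_1$.

\step{Step 2: first returns.} Let $i<D$, and suppose we have a flat frame $(c,b_i)$ whose time satisfies $q\ll q_i'\ll p_{2i+1}$. By \eqref{returns}, the first return time $m_i'$ of $c$ to $B(c,b_i)$ satisfies $m_i'\ll p_{2i+3}\lesssim m$. Hence $\mathcal C(q_i',m_i')\subseteq\mathcal C(q,m)$. Any disc about $c$ with escape time $\gg q_i'$ lies in $B(c,b_i)$, so $c\notin\mathcal C(q_i',m_i')$. By minimality, $(q_i',m_i')$ is not bad.

The frame $(T^{m_i'}(c),b_i)$ is flat by Lemma \ref{flat}(ii), so $\rho(c,m_i')\gg b_i$. By Lemma \ref{flat}(iii), it lifts to a flat frame $(c,b_{i+1})$ with time $q_{i+1}'\sim q_i'+m_i'\ll p_{2i+3}$. Moreover $T^{m_i'}$ converges, from $(c,b_{i+1})$ to $(c,b_i)$, to a polynomial. This polynomial has a critical point at 0, so its degree is at least 2.

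After $D$ steps we have an iterate $T^n$, with $n<\tau(c,Kb_D)$ for all fixed $K$, which converges on the frame $(c,b_D)$ to a polynomial of degree at least $2^D>D$. This contradicts Lemma \ref{dist}(i).
\end{proof}

\begin{corollary}\label{noflat}
Let $c_0\in J$ be a recurrent critical point and let $Y=\omega(c_0)$.\\
(i) For every frame $(y,r)$ with $y\in Y$ and every fixed $C$, there is a fixed $t\in(0,1)$ with $\tau(y,tr)\geq C\tau(y,r)$.\\
(ii) $Y$ contains no parabolic point. If $Y$ meets the boundary of a rotation domain, then $c_0$ lies on the boundary of a rotation domain.
\end{corollary}

\begin{proof}
(i) Otherwise Lemma \ref{flat}(i) gives a flat frame $(y,R)$. For each $k$, some component $W$ of an iterated preimage of $B(y,R)$ contains $c_0$. By recurrence $c_0$ returns to $W$, and pulling $W$ back along this return at least doubles the degree over $B(y,R)$. Repeating this, we find $m$ such that $c_0$ lies in a component of $T^{-m}(B(y,R))$ of degree greater than $D$. But $(T^m(c_0),R)$ is flat, so $\rho(c_0,m)\gg R$ by Proposition \ref{nobad}. By Lemma \ref{dist} the degree is then at most $D$.

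(ii) Let $\Sigma$ be a parabolic cycle or a cycle of boundary curves of rotation domains. It suffices to show that $Y\cap\Sigma\neq\varnothing$ implies $c_0\in\Sigma$. Suppose not. Take $\delta>0$ so small that the closed $\delta$-neighbourhood of $\Sigma$ and its image contain no critical or parabolic point outside $\Sigma$. The orbit of $c_0$ stays in this neighbourhood for arbitrarily long periods, and leaves it after each one. Taking limits, we find $y\in Y\setminus\Sigma$ with a backward orbit $y_1,y_2,\ldots\in Y$ inside the neighbourhood.

Let $R\to0$ and $m\gg\tau(y,R)$. As $y$ is not parabolic, $B(y,R)$ misses $P(T)\cap F$. If the branch $\varphi$ of $T^{-m}$ along this orbit did not exist on $B(y,R/2)$, Lemma \ref{obstruction} would give a critical point $c$ with $y_n\to c$ and $T^n(c)\to y$. The first forces $c\in\Sigma$, which contradicts the second. So $\varphi$ exists. Let $b=R|\varphi'(y)|/16$. The shrinking principle, Koebe's theorem and Corollary \ref{doubling} give $\tau(y_m,tb)\sim m$ for all fixed $t\leq1$. This contradicts (i).
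\end{proof}

\subsection{Closing the holes: proof of Theorem \ref{main}}\label{s:final}

Let $c_0\in J$ be a recurrent critical point and let $Y=\omega(c_0)$. Since $c_0$ is not periodic, it is a non-isolated point of $Y$. Let $G$ be the set of points of $F$ whose orbit never enters a rotation domain with closure meeting $Y$. This is a forward invariant union of components of $F$. On $F$ define
\[
\Theta=\lambda_Y/\lambda_J\leq1.
\]

\begin{proposition}\label{hairy}
$\Theta(z)\to0$ as $z\in G$ tends to $Y$.
\end{proposition}

\begin{proof}
Suppose that the upper limit $\Theta_*$ is positive, and take a sequence $z\in G$ tending to $Y$ with $\Theta(z)\to\Theta_*$. Let $y\in Y$ be nearest to $z$, and put $r=|z-y|$, $q=\tau(y,r)$ and $z_i=T^i(z)$. Since $\lambda_Y(z)\leq2/r$, \eqref{up} gives $\dist(z,J)\approx r$.

Write $Y_\delta$ for the closed $\delta$-neighbourhood of $Y$. By Corollary \ref{noflat}(ii) we can fix $\delta_0$ so that $Y_{\delta_0}$ contains no trapped or parabolic point, and meets the closure of a rotation domain only if $Y$ does. Then no orbit in $G$ stays in $Y_{\delta_0}$ for ever. Let $n_0\to\infty$ be the first time with $z_{n_0}\notin Y_{\delta_0}$.

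\step{Step 1: $n_0\lesssim q$.} Suppose that $n_0\gg q$. For short $i$, the limit of $z_i$ has its whole orbit in $Y_{\delta_0}$, so it belongs to $J$. By the Schwarz lemma and \eqref{up}, 0 is slow in the frame $(z,r)$. Its slow domain $U$ is the plane by Proposition \ref{slow}: use case (a), after recentring, if $U$ meets $J^*$, and case (b) otherwise. But $T^q(B(y,r))$ is not tiny.

By Corollary \ref{noflat}(i) we can now fix $t\in(0,1/2)$ with $\tau(y,2tr)\geq2n_0$. By \eqref{tiny},
\begin{equation}\label{stay}
T^n(B(y,tr))\text{ is tiny for all }n\leq n_0.
\end{equation}

\step{Step 2: a definite gain.} Fix a small $\delta<\delta_0$, and let $n\leq n_0$ be the first time with $z_n\notin Y_\delta$. The disc $B(z,(1-t/2)r)$ contains a point $w\in T^{-n}(Y)$. Otherwise $T^n$ would converge on it by Montel's theorem. By \eqref{stay} the limit would be a constant in $Y$, which is impossible as $z_n\notin Y_\delta$. Apply Lemma \ref{area}(ii) with $Y'=\C_\infty\setminus B(z,r)$ and $Z=\{w\}$. This gives
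\begin{equation}\label{gain}
\lambda_{T^{-n}(Y)}(z)\geq\lambda_{Y\cup\{w\}}(z)\geq(1+\gamma)\lambda_Y(z),
\end{equation}
where $\gamma>0$ depends only on $t$, and in particular not on $\delta$.

Let $\ell=\log(\lambda_{Y\cup V}/\lambda_Y)\geq0$. Since $Y\subseteq T^{-j}(Y)$, \eqref{cover} and Lemma \ref{area}(ii) give
\begin{equation}\label{onestep}
\lambda_{T^{-j-1}(Y)}(z_{i-1})\leq e^{\ell(z_i)}\lambda_{T^{-j}(Y)}(z_i)\,|T'(z_{i-1})|\qquad(j\geq0).
\end{equation}
Multiply these inequalities with $j=n-i$ for $i=1,\dots,n$. Using \eqref{gain} and the fact that $T$ does not expand the metric $\lambda_J$, we get
\begin{equation}\label{total}
\Theta(z_n)\geq(1+\gamma)\,\Theta(z)\exp\Big(-\sum_{i=1}^n\ell(z_i)\Big).
\end{equation}

\step{Step 3: the loss is small.} The constants in this step do not depend on $\delta$. By Lemma \ref{wander} there is a fixed $\varepsilon\in(0,1/2)$ such that the discs $B_i=B(z_i,\varepsilon\dist(z_i,J))$, $1\leq i\leq n$, are disjoint. They lie in $Y_{C\delta}\setminus Y$ and, when $\delta$ is small, they avoid $V$. On them $\Delta\ell=\lambda_{Y\cup V}^2-\lambda_Y^2\geq0$, so $e^{2\ell}-1$ is subharmonic. The measure $\nu=\area_{Y\cup V}-\area_Y$ has density $(e^{2\ell}-1)\lambda_Y^2$, and $\lambda_Y$ varies by a bounded factor on $B_i$. The sub-mean value inequality and \eqref{up} therefore give
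\begin{equation}\label{loss}
\Theta(z_i)^2\big(e^{2\ell(z_i)}-1\big)\leq C\nu(B_i).
\end{equation}
By \eqref{onestep} with $j=0$, we have $\Theta(z_{i-1})\leq e^{\ell(z_i)}\Theta(z_i)$. Hence $\Theta(z_{i-1})^2\leq\Theta(z_i)^2+C\nu(B_i)$.

By Lemma \ref{area}(i), $\nu(Y_{C\delta}\setminus Y)\to0$ as $\delta\to0$. So for small $\delta$ we have $\Theta(z_i)^2\geq\Theta_*^2/2$ for all $i\leq n$, and then \eqref{loss} gives
\[
\sum_{i=1}^n\ell(z_i)\leq C\,\Theta_*^{-2}\,\nu(Y_{C\delta}\setminus Y).
\]
By \eqref{total}, for every small $\delta$ there is a point $z_n\in G\cap Y_{C\delta}$ with $\Theta(z_n)\geq(1+\gamma/2)\Theta_*$. This contradicts the definition of $\Theta_*$.
\end{proof}

Choose $y\in Y\setminus\{c_0\}$ tending to $c_0$, and put $r=|y-c_0|$. Comparison with a thrice punctured sphere gives $\lambda_Y\gtrsim1/r$ on $B(c_0,r)$. So Proposition \ref{hairy} and \eqref{up} yield
\begin{equation}\label{nohole}
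\sup\{\dist(z,J):z\in G\cap B(c_0,r)\}\ll r.
\end{equation}
If $c_0$ were not on the boundary of a rotation domain, then $G=F$ by Corollary \ref{noflat}(ii), and \eqref{nohole} would contradict porosity. So $c_0$ lies on the boundary of a rotation domain, which has bounded type by Lemma \ref{bt}. This proves Theorem \ref{main}. \qed

\subsection{Consequences: proofs of Corollary \ref{class}, Theorem \ref{semi} and Corollary \ref{orb}}\label{s:cor}

\textbf{Proof of Corollary \ref{class}.} In both parts, the stated recurrence condition gives $\dimA J=2$ by Theorem \ref{main}. If $J\neq\C_\infty$ contains no recurrent critical point, it is porous by \cite{PU}. If $z^d+c$ has a Siegel disc of bounded type, then by Lemma \ref{zhang} the point 0 lies on the boundary of a disc in its cycle, and $J$ is porous by \cite[Theorem 3.14]{Lim2}. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{semi}.} The basin of infinity of a semi-hyperbolic polynomial is a John domain \cite{CJY}, so $K$ is boundary porous. Conversely, suppose that $K$ is boundary porous. There is no parabolic point, because near such a point the complement of $K$ is confined to cusps around the repelling directions. Also $J$ is porous, so \eqref{nohole} would hold at any recurrent critical point of $J$. Since $G$ contains the basin of infinity, this would contradict boundary porosity. \qed

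\medskip\noindent
\textbf{Proof of Corollary \ref{orb}.} We use the spherical metric. Exceptional points lie in $P(T)$, so the closure of $O_T(E)$ contains $J$ as well as $E$. The conditions are therefore necessary, by Theorem \ref{main}.

Suppose they hold, so that $E$ and $J$ are porous. Let $E'$ be a compact neighbourhood of $E$ disjoint from $J\cup P(T)$. Its images converge to the attracting and parabolic cycles, which lie in $P(T)$. So there is $n_0$ such that no orbit visits $E'$ more than $n_0$ times. Given a small $\varepsilon>0$, every disc contains a disc $W\subseteq F$ of comparable radius and of hyperbolic diameter at most $\varepsilon$. If $T^n(W)$ meets $E$, then it lies in a disc whose double is contained in $E'$. This happens for at most $n_0$ values of $n$, and for each of them $T^n$ is univalent with bounded distortion on $W$. Thus $O_T(E)\cap W$ is a union of at most $n_0$ uniformly porous sets, and $O_T(E)$ is porous. \qed

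\end{document}
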